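# The exact transmission capacity of Poisson networks with local channel knowledge, and the sharp price of simple power control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber, Andrews and Jindal bounded the transmission capacity of a Poisson ad hoc network under four particular rules for scheduling and power control. In the same model, we determine the capacity exactly over *all* rules that use only a transmitter's own channel. The result holds for every channel law, node density, outage constraint and path-loss exponent $\alpha>2$. We then find the largest factor by which this optimum can exceed the capacity of the standard threshold rules. It is exactly $2$ for constant power, $5/4$ for square-root power control, and $e^{1/e}$ for channel inversion. For each $\alpha\ge4$ the exact factor for constant power is $4/3$. Finally, constant power is always at least as good as channel inversion if and only if $\alpha\ge 4$.

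## 1. Model and previous results

We use the noise-free model of [1]. Fix $\alpha>2$ and put $\delta=2/\alpha$. Potential transmitters $X_i$ form a Poisson process of intensity $\lambda$ in the plane. Each has its own receiver, and the direct gains $W_i\in(0,\infty)$ are i.i.d. with an arbitrary law. In [1], $W=\Psi D^{-\alpha}$, where $\Psi$ is a fading gain and $D$ is the link length. The fading gains $\Psi_{i0}$ of the interfering links are i.i.d., independent of everything else, and satisfy $0<\mathbb E\Psi^\delta<\infty$.

A **local policy** chooses a power $P_i\ge0$ as a function of the state of link $i$ and of private randomness. Thus the pairs $(W_i,P_i)$ are i.i.d. marks. A link is active when $P_i>0$. The typical link, with marks $(W,P)$, is in outage when

$$PW<\beta I,\qquad I=\sum_i P_i\Psi_{i0}|X_i|^{-\alpha}.$$

Let $\mu=\lambda\mathbb P(P>0)$, let $q$ be the outage probability given $P>0$, and let $\tau=\mu(1-q)$ be the throughput. For $0<\epsilon\le1$ define the transmission capacity

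$$C^*=\sup\{\tau:\ \text{local policies with } q\le\epsilon\}.$$

Put

$$V=\pi\beta^\delta\,\Gamma(1-\delta)\,\mathbb E[\Psi^\delta]\,W^{-\delta},\qquad v(u)=\inf\{x:\lambda\mathbb P(V\le x)\ge u\}\quad(0<u\le\lambda).$$

The function $v$ is positive, nondecreasing, left-continuous, and finite on $(0,\lambda)$. Breaking ties by private randomness, each link has a *rank* $U$, uniform on $(0,\lambda)$, with $V=v(U)$. Threshold scheduling activates the links with $U\le m$. Define

$$C_s=\sup\{\tau:\ P=W^{-s}\mathbf 1_{\{U\le m\}},\ 0<m\le\lambda,\ q\le\epsilon\}.$$

Then $C_0$ and $C_1$ are the capacities of the threshold schemes of [1], with constant power and with channel inversion respectively. The quantity $C_{1/2}$ corresponds to square-root power control with a threshold.

**Previous results.**

* Theorems 2–5 of [1] bound outage and capacity for constant power and inversion, each with random or threshold scheduling. The upper and lower outage bounds differ asymptotically by the factor $\alpha/(\alpha-1)$. That paper concludes that inversion reduces capacity. It proves this at the level of its outage lower bounds, and exactly for Rayleigh fading with random scheduling.
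* The interference has a stable law [2, 3]. This gives exact expressions for the performance of a *given* policy; see [4, 5], and [6] for threshold scheduling.
* Jindal, Weber and Andrews [7] studied $P=W^{-s}$ without scheduling. They showed that $s=1/2$ optimizes an approximation to the outage probability within this family. The monograph [5] gives the corresponding low-density asymptotic result.
* Zhang and Haenggi [8] found random policies that are optimal for a single node, and Nash equilibria. Liu, Rong and Cui [9] studied distance-based discrete power levels under Rayleigh fading.
* Baccelli et al. [10] proved that square-root power is within a factor $2$ of the best local power rule. Their result concerns a different model and objective, the medium access probability of a CSMA protocol.

To my knowledge, neither $C^*$ nor a constant-factor comparison between $C^*$ and any $C_s$ was previously known.

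## 2. New results

Let $S$ be the positive stable variable with $\mathbb Ee^{-xS}=e^{-x^\delta}$. Let $H$ and $h$ be the distribution function and density of the Mittag-Leffler variable $M=S^{-\delta}$. Write

$$\bar H=1-H,\qquad \varphi(z)=zh(z),\qquad k(z)=z^2h(z).$$

Lemma 3 below shows that $\varphi(z)=\bar H(z)$ has a unique solution $z_*$, and that $k$ is strictly increasing on $[0,z_*]$. Put $k_*=k(z_*)$. Let $\zeta:[0,k_*]\to[0,z_*]$ be the inverse of $k$, extended by $\zeta(y)=z_*$ for $y>k_*$. These objects depend only on $\alpha$.

**Theorem 1 (exact capacity).** *For each $m\in(0,\lambda]$ there is a unique $\eta=\eta(m)>0$ with*

$$\eta=\int_0^m\varphi\big(\zeta(\eta v(u))\big)\,du. \tag{1}$$

*Put $Q(m)=m^{-1}\int_0^mH\big(\zeta(\eta(m)v(u))\big)\,du$. There is a largest $m$ with $\eta(m)v(m)\le k_*$ and $Q(m)\le\epsilon$. For this $m$,*

$$C^*=m\,(1-Q(m)),$$

*and $C^*$ is attained by the threshold policy*

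$$P=\left(\frac{V}{\zeta(\eta(m)V)}\right)^{1/\delta}\mathbf 1_{\{U\le m\}}. \tag{2}$$

For $\alpha=4$ we have $h(z)=\pi^{-1/2}e^{-z^2/4}$. In that case $\zeta(y)=2\sqrt{-\mathcal W_0(-\sqrt\pi\,y/4)}$ for $y\le k_*$, where $\mathcal W_0$ is the principal Lambert function.

**Theorem 2 (universal guarantees).** *The following hold for all channel laws and all $\lambda,\beta,\epsilon$.*

*(a) For every $\alpha>2$,*

$$C^*\le 2\,C_0,\qquad C^*\le\tfrac54\,C_{1/2},\qquad C^*\le e^{1/e}\,C_1 .$$

*(b) For $\alpha\ge4$,*

$$C_1\le C_0,\qquad C^*\le\tfrac43\,C_0,\qquad C^*\le K\,C_{1/2},$$

*where $K=\cosh^2\!\big(\tfrac14\log\frac{h(0)}{h(z_*)}\big)\le\cosh^2\frac14<1.064$. For $\alpha=4$ one has $K<1.006$.*

*(c) For each fixed $\alpha>2$, $C^*/C_{1/2}\to1$ as $\epsilon\to0$, uniformly in the channel laws, $\lambda$ and $\beta$.*

**Theorem 3 (sharpness).**

*(a) None of the constants $2$, $5/4$, $e^{1/e}$ in Theorem 2(a) can be lowered.*

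*(b) For each fixed $\alpha\ge4$, the constant $4/3$ cannot be lowered.*

*(c) For each $\alpha\in(2,4)$ there are networks, with arbitrarily small $\epsilon$, in which $C_1>C_0$ and $C^*>\frac43C_0$. As $\alpha\downarrow2$, the ratio $C_1/C_0$ can be arbitrarily close to $2$.*

Thus the conclusion of [1] that inversion does not help holds for all channel laws exactly when $\alpha\ge4$. The simulations in [1] use $\alpha=4$. We do not claim that $K$ is sharp.

## 3. Preliminaries

We use the classical formulas [11]

$$h(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,\Gamma(1-\delta-n\delta)},\qquad \mathbb EM^n=\frac{n!}{\Gamma(1+n\delta)}. \tag{3}$$

The density $h$ is smooth and positive on $[0,\infty)$. By (3), $h'(0)>0$ when $2<\alpha<4$. We also use two published results.

* **(F1)** The density $h$ is unimodal, and it is nonincreasing when $\delta\le1/2$ (Simon [12], part (b) of the Theorem). In particular, $h(y)\ge\min(h(x),h(z))$ whenever $x\le y\le z$.
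* **(F2)** A sum of independent nonnegative variables with log-concave survival functions has a log-concave survival function (Barlow, Marshall and Proschan [13]).

**Lemma 1 (loads).** *If $\mathbb EP^\delta=\infty$, then $\tau=0$. If $0<\mathbb EP^\delta<\infty$, define the load of an active link by $Z=\lambda\mathbb E[P^\delta]\,V/P^\delta$. Its outage probability given $(W,P)$ is $H(Z)$, and*

$$\lambda\,\mathbb E[V/Z;\ P>0]=1. \tag{4}$$

*Conversely, if $z:(0,m]\to(0,\infty)$ satisfies $\int_0^m v/z=1$, then the policy $P^\delta=\frac{v(U)}{z(U)}\mathbf 1_{\{U\le m\}}$ has load $z(U)$.*

*Proof.* By Slivnyak's theorem, $I$ is independent of $(W,P)$. The Poisson Laplace functional gives

$$\mathbb Ee^{-xI}=\exp\big(-\lambda\pi\Gamma(1-\delta)\,\mathbb E[\Psi^\delta]\,\mathbb E[P^\delta]\,x^\delta\big).$$

If $\mathbb EP^\delta=\infty$, then $I=\infty$ almost surely. Otherwise $I$ is a constant multiple of a copy of $S$, and $PW<\beta I$ becomes $S^{-\delta}<Z$. The remaining statements follow by substitution. ∎

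In particular, under $P=W^{-s}\mathbf 1_{\{U\le m\}}$, the load at rank $u$ is

$$v(u)^{1-s}\int_0^m v^s. \tag{5}$$

The next proof adapts the shock-model argument of Esary, Marshall and Proschan [14].

**Lemma 2.** *The hazard rate $r=h/\bar H$ is nondecreasing.*

*Proof.* We first show that the distribution function of $S$ is log-concave. Let $Y_1,Y_2,\dots$ be i.i.d. with distribution function $1-(1+y)^{-\delta}$, which is concave on $[0,\infty)$. Conditioned on $Y_i\le L$, the variable $L-Y_i$ is nonnegative and has a log-concave survival function. Applying (F2) and letting $L\to\infty$ shows that $Y_1+\dots+Y_n$ has a log-concave distribution function. Since $1-\mathbb Ee^{-xY_1}\sim\Gamma(1-\delta)x^\delta$ as $x\downarrow0$, these sums converge in law to $S$ after scaling. Log-concavity passes to the limit.

Let $S_z=z^{1/\delta}S$, with distribution function $F_z$. These laws form a convolution semigroup, and $\bar H(z)=F_z(1)$. By log-concavity, $F_z(x-y)/F_z(x)$ is nondecreasing in $x>0$ for each $y\ge0$. Hence, for $z'>z>0$,

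$$\frac{F_{z'}(x)}{F_z(x)}=\mathbb E\,\frac{F_z(x-S_{z'-z})}{F_z(x)}$$

is nondecreasing in $x>0$. It follows that

$$\frac{F_{z'}(1-y)}{F_{z'}(1)}\le\frac{F_z(1-y)}{F_z(1)}\qquad(y\ge0),$$

both sides being zero when $y\ge1$. Averaging over $y$ with the law of $S_t$ gives $\bar H(z'+t)/\bar H(z')\le\bar H(z+t)/\bar H(z)$. Differentiating at $t=0$ gives $r(z')\ge r(z)$. ∎

**Lemma 3.** *The equation $\varphi=\bar H$ has a unique solution $z_*>0$. Moreover:*

1. *$z\bar H(z)\le z_*\bar H(z_*)=k_*$ for all $z>0$;*
2. *$\varphi$ and $k$ are strictly increasing on $[0,z_*]$;*
3. *$h(x)\le e\,h(z)$ for $0\le x\le z\le z_*$.*

*Proof.* The function $zr(z)$ increases strictly from $0$ to $\infty$, so it equals $1$ at a unique point $z_*$. Since $(z\bar H)'=\bar H\,(1-zr)$, the function $z\bar H$ increases up to $z_*$ and then decreases. This gives part 1. Part 2 follows from $\varphi=r\cdot z\bar H$ and $k=z\varphi$. Finally,

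$$\frac{h(x)}{h(z)}\le\frac{\bar H(x)}{\bar H(z)}\le\exp\int_0^{z_*}r\le e^{z_*r(z_*)}=e.\qquad∎$$

## 4. Proof of Theorem 1

**Construction.** Let $B(m,\eta)=\eta^{-1}\int_0^m\varphi(\zeta(\eta v(u)))\,du$. The quantity $\varphi(\zeta(\eta v))/\eta$ equals $v/\zeta(\eta v)$ if $\eta v\le k_*$, and equals $\varphi(z_*)/\eta$ otherwise. Thus $B$ is continuous, strictly increasing in $m$, and strictly decreasing in $\eta$ from $\infty$ to $0$. Hence (1) has a unique positive solution $\eta(m)$, which is continuous and increasing in $m$. Also $\eta(m)\le m$, because $\varphi(z_*)=\bar H(z_*)\le1$.

It follows that $\eta(m)v(m)$ is nondecreasing and left-continuous, and that $Q$ is nondecreasing and continuous. Both tend to $0$ as $m\downarrow0$. So the largest $m$ in the statement exists.

Fix this $m$, and write $\eta=\eta(m)$ and $z(u)=\zeta(\eta v(u))$. On $(0,m]$ we have $k(z)=\eta v$, that is,

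$$v/z=\varphi(z)/\eta. \tag{6}$$

By (1), $\int_0^mv/z=1$. By Lemma 1, policy (2) has load $z(U)$, outage $Q(m)\le\epsilon$ and throughput $m(1-Q(m))$.

**Multipliers.** We choose $z_c\in(0,z_*]$ and $\nu\ge0$ such that

$$\rho:=H(z_c)+\varphi(z_c)=\frac{1+\nu\epsilon}{1+\nu},\qquad \nu\,(\epsilon-Q(m))=0, \tag{7}$$

$$\eta v(u)\le k(z_c)\ \text{ for }u\le m,\qquad \eta v(u)\ge k(z_c)\ \text{ for }u>m. \tag{8}$$

Note that $H+\varphi$ is strictly increasing on $[0,z_*]$ and equals $1$ at $z_*$.

* If $Q(m)=\epsilon$, take $z_c=z(m)$. Then (8) holds and $\epsilon\le H(z_c)<\rho\le1$. Take $\nu=(1-\rho)/(\rho-\epsilon)$.
* If $Q(m)<\epsilon$, take $z_c=z_*$ and $\nu=0$. Only the second half of (8) needs proof. Let $u>m$. By maximality of $m$ and continuity of $Q$, we have $\eta(m')v(u)\ge\eta(m')v(m')>k_*$ for $m'$ slightly larger than $m$. Let $m'\downarrow m$.

**Pointwise maximization.** For $y>0$ put

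$$G_y(x)=\rho-H(x)-y/x,\qquad g(y)=\max\Big(0,\ \sup_{x>0}G_y(x)\Big).$$

Since $G_y'(x)=(y-k(x))/x^2$, the maximum of $G_y$ on $(0,z_*]$ is attained at $\zeta(y)$. For $x>z_*$, Lemma 3 gives

$$G_y(x)\le\rho-1+\frac{k_*-y}{x}\le\max(0,G_y(z_*)),$$

because $G_y(z_*)=\rho-1+(k_*-y)/z_*$ and $\rho\le1$. Therefore $g(y)=\max(0,G_y(\zeta(y)))$.

If $y>k_*$, then $G_y(\zeta(y))<0$. If $y\le k_*$, then $G_y(\zeta(y))=\rho-(H+\varphi)(\zeta(y))$, which has the sign of $k(z_c)-y$. By (8),

$$g(\eta v(u))=G_{\eta v(u)}(z(u))\ \text{ for }u\le m,\qquad g(\eta v(u))=0\ \text{ for }u>m. \tag{9}$$

**Converse.** Take any local policy with $q\le\epsilon$ and $\tau>0$. Using (7) and then (4),

$$
\begin{aligned}
\tau&\le\tau+\nu\mu(\epsilon-q)=(1+\nu)\,\lambda\,\mathbb E[\rho-H(Z);\,P>0]\\
&=(1+\nu)\big(\eta+\lambda\,\mathbb E[G_{\eta V}(Z);\,P>0]\big)\\
&\le(1+\nu)\big(\eta+\lambda\,\mathbb E\,g(\eta V)\big).
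\end{aligned}
$$

The last expression does not depend on the policy. For policy (2), both inequalities are equalities, by (7) and (9). ∎

## 5. Proof of Theorem 2

Let the optimal policy (2) have active intensity $m$ and outage $q$, so that $C^*=m(1-q)$. We rescale ranks: from now on $z(u)$, for $0<u\le1$, denotes the optimal load at rank $mu$. Then $z$ is nondecreasing with values in $(0,z_*]$, and $q=\int_0^1H(z)$. Integrals without a displayed differential are with respect to $u$. Put

$$\bar\varphi=\int_0^1\varphi(z),\qquad p=\varphi(z)/\bar\varphi .$$

By Lemma 3, **$p$ is a nondecreasing probability density** on $(0,1]$. By (1) and (6), $m\,v(mu)=z(u)p(u)$.

Consider the policy with exponent $s$ and threshold $\theta m$, where $0<\theta\le1$. By (5), its loads are

$$\tilde z=(zp)^{1-s}\int_0^\theta(zp)^s\qquad\text{on }(0,\theta]. \tag{10}$$

To prove $C_s\ge\theta C^*$, it suffices to show

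$$\frac1\theta\int_0^\theta H(\tilde z)\le q. \tag{11}$$

Since $H(z)$ is nondecreasing, (11) holds whenever $\tilde z\le z$ on $(0,\theta]$.

**Lemma 4.** *Let $f:(0,1]\to(0,\infty)$ be nondecreasing, let $\bar f=\int_0^1f$, and let $0<\theta<1$. Then*

$$\int_0^\theta fp\le f(\theta)\Big(1-\frac{(1-\theta)f(\theta)}{\bar f}\Big)\le\frac{\bar f}{4(1-\theta)}.$$

*Proof.* By homogeneity, assume $f(\theta)=1$. Let $N=\int_0^\theta fp$ and $A=\int_0^\theta f$. Then $N\le Ap(\theta)$, so

$$1=\int_0^1p\ge N+(1-\theta)p(\theta)\ge N\,\frac{A+1-\theta}{A}.$$

Since $A+1-\theta\le\bar f$, this gives $N\le1-(1-\theta)/\bar f$. The second inequality is $x(1-cx)\le1/(4c)$. ∎

### 5.1 Constant power: the factor 2

Take $s=0$ and $\theta=1/2$. On $(0,1/2]$ we have $p\le p(1/2)\le2$. Hence $\tilde z=zp/2\le z$, and (11) holds.

### 5.2 Channel inversion: the factor $e^{1/e}$

Let $\ell(x)=-\log(1-x)$ and $\gamma=1-e^{-1/e}$, so that $\ell(\gamma)=1/e$. Take $s=1$ and $\theta=1-\max(q,\gamma)$. Every active link has load $y=\int_0^\theta zp$.

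By Lemma 2, $\ell\circ H$ is convex, and it vanishes at $0$. Put $f=H(z)$, so that $\bar f=q$. We apply Jensen's inequality (using $\int_0^\theta p\le1$), then convexity of $\ell$, then Lemma 4:

$$\ell(H(y))\le\int_0^\theta\ell(f)\,p\le\frac{\ell(f(\theta))}{f(\theta)}\int_0^\theta fp\le(1-t)\,\ell(wt).$$

Here $w=q/(1-\theta)\in(0,1]$ and $t=f(\theta)/w$. We have $0<t<1$, because $q>(1-\theta)f(\theta)$.

We claim that $(1-t)\ell(wt)\le\ell(w\gamma)$. This is clear if $t\le\gamma$. For $t>\gamma$, note that $x\mapsto\log\ell(e^x)=\log\sum_{n\ge1}e^{nx}/n$ is convex on $(-\infty,0)$. Therefore

$$(1-t)\frac{\ell(wt)}{\ell(w\gamma)}\le(1-t)\frac{\ell(t)}{\ell(\gamma)}=-e\,(1-t)\log(1-t)\le1 .$$

Thus $H(y)\le w\gamma=\min(q,\gamma)\le\epsilon$. The throughput is at least

$$m\,(1-\max(q,\gamma))\,(1-\min(q,\gamma))=m(1-q)(1-\gamma)=e^{-1/e}C^*.$$

### 5.3 Square-root power: the factor 5/4

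Take $s=1/2$ and $\theta=4/5$, and put $t=z(\theta)$. Since $zp=z^2h(z)/\bar\varphi$, formula (10) reads

$$\tilde z=\frac z\xi,\qquad \xi=\sqrt{\frac c{h(z)}},\qquad \sqrt c=\frac{\bar\varphi}{\int_0^\theta z\sqrt{h(z)}}. \tag{12}$$

On $(0,\theta]$ define

$$d=\varphi(z)(\xi-1)-\tfrac14\varphi(t),\qquad \Delta=H(\tilde z)-H(z).$$

By (12), $\int_0^\theta\varphi(z)\xi=\bar\varphi\ge\int_0^\theta\varphi(z)+\varphi(t)/5$. Hence

$$\int_0^\theta d\ge0. \tag{13}$$

If $h\le c$ on $(0,t]$, then $\tilde z\le z$ and we are done. Otherwise fix $x\in(0,t]$ with $h(x)>c$.

By (13), there is a rank at which $d\ge0$. At any such rank $\xi\ge5/4$, because $\varphi(z)\le\varphi(t)$. So $h(z)\le16c/25$ there. Moreover,

$$\frac{xc}4<\frac{\varphi(x)}4\le\frac{\varphi(t)}4\le\varphi(z)(\xi-1)=z\big(\sqrt{c\,h(z)}-h(z)\big)\le\frac{zc}4 ,$$

so $x<z\le t$. Since $h(z)<h(x)$, unimodality gives $h(t)\le h(z)$. Part 3 of Lemma 3 gives $c<h(x)\le e\,h(z)$ at such a rank, and also $h\le e\,h(t)$ on $(0,t]$. We have shown:

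* $h(t)\le16c/25$;
* at every rank in $(0,\theta]$, $1/\xi\le4\sqrt e/5$;
* at every rank with $d\ge0$, $z>x$ and $5/4\le\xi\le\sqrt e$.

We now prove that, at every rank in $(0,\theta]$,

$$\Delta+0.9\,d\le\tfrac15\,\big(H(t)-H(z)\big). \tag{14}$$

The right side is nonnegative. We will use the identity $z/\xi^2=\varphi(z)/c$.

*Case 1: $d\ge0$.* Here $z\ge\tilde z\ge z/\xi^2=\varphi(z)/c\ge\varphi(x)/c>x$. By unimodality, $h\ge h(z)$ on $[\tilde z,z]$. Hence $\Delta\le-\varphi(z)(1-1/\xi)$. Also $d\le\varphi(z)(\xi-5/4)$. The concave function $1-1/\xi-0.9(\xi-5/4)$ is positive at $\xi=5/4$ and at $\xi=1.65>\sqrt e$. So $\Delta+0.9d\le0$.

*Case 2: $d<0$ and $\xi\ge1$.* Here $\Delta\le0$, so (14) holds.

*Case 3: $\xi<1$.* Here $d\le-\varphi(t)/4$, and

$$z<\tilde z\le z/\xi^2=\varphi(z)/c\le t\,h(t)/c<t.$$

Thus $\Delta\le H(t)-H(z)$. In addition,

$$\Delta=\int_z^{\tilde z}\frac{\varphi(y)}y\,dy\le\varphi(t)\log\frac{4\sqrt e}5\le0.28\,\varphi(t).$$

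Hence $\frac45\Delta+0.9d\le(0.224-0.225)\varphi(t)\le0$. Adding $\frac15\Delta\le\frac15(H(t)-H(z))$ gives (14).

Integrating (14) and using (13),

$$\int_0^\theta H(\tilde z)\le\frac45\Big(\int_0^\theta H(z)+\frac15H(t)\Big)\le\frac45\,q .$$

This is (11), and part (a) is proved.

### 5.4 The case $\alpha\ge4$

Now $H$ is concave, by (F1). By (5), for any given threshold, the load under inversion is the mean of the loads under constant power. By Jensen's inequality, constant power has no larger outage. So $C_1\le C_0$.

Concavity also gives $H(\tilde z)\le H(z)-\varphi(z)+h(z)\tilde z$. The function $H-\varphi$ is nondecreasing, since its derivative at $x$ is $-xh'(x)$. Consequently

$$\frac1\theta\int_0^\theta H(\tilde z)\le q-\bar\varphi+\frac1\theta\int_0^\theta h(z)\tilde z .$$

For (11), it suffices to bound the last term by $\bar\varphi$.

For $s=0$, take $\theta=3/4$. Then $\tilde z=\theta zp$, and the last term is $\int_0^{3/4}\varphi(z)p$. This is at most $\bar\varphi$, by Lemma 4 with $f=\varphi(z)$. Hence $C^*\le\frac43C_0$.

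For $s=1/2$, take $\theta=1/K$. We use Kantorovich's inequality: if $0<a\le X\le b$ and $\omega$ is a finite measure, then

$$\int X\,d\omega\int X^{-1}d\omega\le\frac{(a+b)^2}{4ab}\Big(\int d\omega\Big)^2 .$$

It follows by integrating $X+ab/X\le a+b$ and applying the AM–GM inequality. Take $X=\sqrt{h(z)}$, $a=\sqrt{h(z_*)}$, $b=\sqrt{h(0)}$, and $d\omega=\varphi(z)\,du$ on $(0,\theta]$. The constant is then $K$, and $\int d\omega\le\theta\bar\varphi$. By (12), which holds for any $\theta$,

$$\frac1\theta\int_0^\theta h(z)\tilde z=\frac1{\theta\bar\varphi}\int X\,d\omega\int X^{-1}d\omega\le K\theta\bar\varphi=\bar\varphi .$$

Hence $C^*\le KC_{1/2}$. Lemma 3 gives $K\le\cosh^2\frac14$.

For $\alpha=4$ we have $\varphi(1.1)>0.45>\operatorname{erfc}(0.55)=\bar H(1.1)$. So $z_*<1.1$, and $K=\cosh^2(z_*^2/16)<1.006$.

### 5.5 Small outage

Fix $\alpha$ and $\theta<1$. Take $s=1/2$ and $t=z(\theta)$. Then $H(t)\le q/(1-\theta)\le\epsilon/(1-\theta)$. By (12) and $\int_0^\theta p\le\theta$,

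$$\frac{\tilde z}z=\sqrt{h(z)}\int_0^\theta\frac p{\sqrt{h(z)}}\le\theta\left(\frac{\max_{[0,t]}h}{\min_{[0,t]}h}\right)^{1/2}.$$

Since $h$ is continuous and $h(0)>0$, this is at most $1$ once $\epsilon$ is below a bound depending only on $\alpha$ and $\theta$. Then $C_{1/2}\ge\theta C^*$, which proves (c). ∎

## 6. Proof of Theorem 3

In every example $v$ takes two values. Any such $v$ arises in the model of [1], for instance with no fading and two link lengths. We call the links with the larger value of $v$ *weak*.

**The constants $2$ and $5/4$.** Fix $\epsilon$ and let $\alpha\downarrow2$. By (3), $M\to1$ in probability. So $H(z)\to0$ for $z<1$ and $H(z)\to1$ for $z>1$. Let $\sigma>0$ be small.

Take $\lambda=2$, with $v=\sigma$ on $(0,1]$ and $v=1$ on $(1,2]$. Inversion with $m=2-2\sigma$ has load $1-\sigma$, so $\liminf C_1\ge2-2\sigma$. Under constant power with $m>1+\sigma$, the weak links have load above $1+\sigma$. Hence $\limsup C_0\le1+\sigma$. Therefore $C_1/C_0$, and with it $C^*/C_0$, can be arbitrarily close to $2$.

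Next take $\lambda=5$, with $v=1/8$ on $(0,4]$ and $v=1/2$ on $(4,5]$. Inversion with any $m<5$ has load below $1$, so $C^*\to5$. Under square-root power with $m>4+\sigma$, the weak links have load $1+(m-4)/2>1+\sigma/2$, by (5). Hence $\limsup C_{1/2}\le4+\sigma$, and $5/4$ is sharp.

**The constant $e^{1/e}$.** Let $\epsilon=1/2$ and $\alpha\to\infty$. By (3), the moments of $M$ tend to $n!$. So $H(z)\to1-e^{-z}$ uniformly.

Put $b=1-1/e$ and $\lambda=2$, with $v=\sigma^2$ on $(0,b]$ and $v=1$ on $(b,2]$. By Lemma 1, there is a policy with load $\sigma$ on $(0,b]$ and load $1$ on $(b,\,b+1-b\sigma]$. As $\alpha\to\infty$ and $\sigma\to0$, its throughput tends to $b+1/e=1$, and its outage tends to $b/(b+1)<1/2$.

Inversion has load at least $(m-b)^+$. Its limiting throughput is therefore at most

$$\sup_m\, m\,e^{-(m-b)^+}=e^{b-1}=e^{-1/e}.$$

This completes (a).

**The constant $4/3$ and the transition at $\alpha=4$.** Fix any $\alpha>2$, and put $\kappa=h'(0)/h(0)$. Let $t\downarrow0$ and $\sigma=t^3$. Take $\lambda=2$, with $v=\sigma^2$ on $(0,1]$ and $v=t$ on $(1,2]$.

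By Lemma 1, there is a policy with loads $\sigma$ and $t/(1-\sigma)$ on these two intervals. Let $\epsilon$ be its outage. Then

$$C^*\ge2(1-\epsilon),\qquad \epsilon=\tfrac12h(0)\,t\,\big(1+\tfrac12\kappa t\big)+O(t^3).$$

Thresholds $m\le1$ give throughput at most $1$. For $1\le m\le2$, formula (5) gives the outages under constant power and under inversion, uniformly in $m$:

$$q_0(m)=\frac{H(m\sigma^2)+(m-1)H(mt)}m=(m-1)\,h(0)\,t\,\big(1+\tfrac12\kappa mt\big)+O(t^3),$$

$$q_1(m)=H\big(\sigma^2+(m-1)t\big)=(m-1)\,h(0)\,t\,\big(1+\tfrac12\kappa(m-1)t\big)+O(t^3).$$

Both outages increase with $m$. Both throughputs $m(1-q_s(m))$ have derivative $1-O(t)$, so they also increase when $t$ is small. The best threshold therefore solves $q_s(m)=\epsilon$. Solving gives

$$C_0=(1-\epsilon)\Big(\frac32-\frac{\kappa t}8+O(t^2)\Big),\qquad C_1=(1-\epsilon)\Big(\frac32+\frac{\kappa t}8+O(t^2)\Big).$$

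Thus $\liminf_{t\downarrow0}C^*/C_0\ge4/3$, which proves (b). If $2<\alpha<4$, then $\kappa>0$. For small $t$ we get $C_1>C_0$ and $C^*>\frac43C_0$. Together with the first example, this proves (c). ∎

## 7. Three consequences

**Shape of the optimal policy.** By (6), an active link with load $z$ has $P^\delta=\varphi(z)/\eta$, while $(PW)^\delta$ is proportional to $1/z$. Above the threshold, the transmit power therefore decreases strictly with $W$, and the received power increases strictly. Since $k(z)\sim h(0)z^2$ as $z\to0$, the power is asymptotic to a constant times $W^{-1/2}$ as $W\to\infty$.

**Power control without scheduling.** Suppose every link must be active, as in the noise-free setting of [7]. The infimum of the outage probability over all local power rules is then $1-C^*/\lambda$, where $C^*$ is given by Theorem 1 with $\epsilon=1$. Indeed, $q=1-\tau/\lambda$ for every such rule. The bound is approached by giving the silent links of (2) a power tending to zero.

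**Unobserved Rayleigh fading.** Suppose the direct gain is $W$ times an independent unit exponential variable that the transmitter does not observe. The Laplace transform in Lemma 1 then gives success probability $e^{-Z}$. The function $H(z)=1-e^{-z}$ has a smooth, positive, nonincreasing density and a constant hazard rate. So the arguments of Sections 4 and 5 apply to it. With this $H$, Theorem 1 and the inequalities of Theorem 2(a) and (b) hold for every $\alpha>2$, with $K=\cosh^2\frac14$.
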